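\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\p{\mathfrak{p}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Surjective arboreal representations in large degree]{Surjective arboreal representations for almost all algebraic integers of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

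\begin{abstract}
For an algebraic integer $c$, the absolute Galois group of $\Q(c)$ acts on the tree of iterated preimages of $0$ under $z^2+c$. This representation is expected to be surjective for almost all $c$, but the known unconditional results cover only half of the parameters over $\Q$. We prove the expected statement in the limit of large degree: among algebraic integers of degree $D$, those with surjective representation have lower density $1-O(\exp(-D^{1/3}))$. Inside the cyclotomic field of odd conductor $r$ the lower density is $1-O(r^{-1/201})$. The proofs combine the congruences of Odoni and Stoll with quadratic reciprocity and an estimate for character sums twisted by a field automorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with ring of integers $\OO_K$, let $c\in\OO_K$, and put $\phi(z)=z^2+c$. We write $c_n=\phi^n(0)$ for $n\ge0$, and call $c$ \textit{wandering} if the $c_n$ are distinct. In that case the sets $\phi^{-n}(0)$ are the levels of a complete binary rooted tree $T_\infty$. If $K_n=K(\phi^{-n}(0))$, then
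$$
G_\infty(K,c)=\varprojlim\Gal(K_n/K)\subseteq\Aut(T_\infty)
$$
is the image of the arboreal Galois representation of $\phi$ over $K$.

This image should usually be everything. Jones \cite[Conjecture 3.11]{survey} conjectures that it has finite index for every wandering $c$, and finite index theorems conditional on $abc$ appear in \cite{GNT} and \cite{arbfew}. Assuming the Vojta conjecture, Hindes \cite{hindes} shows for $c\in\Z$ that one fixed level of the tree decides surjectivity. By Hilbert's irreducibility theorem, the surjective parameters then have density one. The problem we address is to prove a statement of this kind unconditionally. Hilbert's theorem alone does not suffice, since it discards a new set of parameters at each of infinitely many levels.

The unconditional results descend from work of Odoni \cite{odoni} and Stoll \cite{stoll}. Stoll proved surjectivity over $\Q$ for positive $c\equiv1,2\pmod4$, and for negative $c\equiv0\pmod 4$ with $-c$ not a square. Li \cite{li1,li2} added further cases, and Kao \cite{kao} considered quadratic fields of odd class number. Recently Stoll \cite{stoll2} simplified the method and extended it to rational $c$. It now covers half of the integers, and half of the rational numbers outside a certain interval. As far as we know, no larger proportion has been obtained for this family over any number field.

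We show that the proportion tends to one as the degree of $c$ grows. As in \cite{BSW}, order the polynomials $g=z^D+a_1z^{D-1}+\dots+a_D\in\Z[z]$ by the height $H(g)=\max_i|a_i|^{1/i}$, which is comparable to the size of the largest root.

\begin{theorem}\label{intro:all}
There is an absolute constant $C$ with the following property. For every $D\ge1$, the monic $g\in\Z[z]$ of degree $D$ that are irreducible and whose roots $c$ satisfy
$$
G_\infty(\Q(c),c)=\Aut(T_\infty)
$$
have lower density at least $1-C\exp(-D^{1/3})$.
\end{theorem}

One may also fix the ground field. We order $\OO_K$ by $\max_\sigma|\sigma(c)|$, where $\sigma$ runs over the embeddings of $K$ in $\mathbb{C}$.

\begin{theorem}\label{intro:fixed}
There is an absolute constant $C$ with the following property. Let $K$ be a number field having an unramified prime above $2$ of residue degree $f$, and let $L$ be the least common multiple of the residue degrees of all the primes above $2$. Then the $c\in\OO_K$ with $G_\infty(K,c)=\Aut(T_\infty)$ have lower density at least $1-CL2^{-f/200}$.
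\end{theorem}

There is no hypothesis on the class group or the units of $K$. For $K=\Q(\zeta_r)$ with $r\ge3$ odd we have $L=f>\log_2r$, so the lower density is $1-O(r^{-1/201})$.

The same argument gives Jones' conjecture for individual parameters, subject to a $2$-adic condition that is nearly always met.

\begin{theorem}\label{intro:index}
For every $D\ge 1$ there are an integer $k_D$ and an open set $\mathcal{U}_D$ of monic degree-$D$ polynomials over $\Z_2$, of Haar measure at least $1-C\exp(-D^{1/3})$ with $C$ absolute, such that the following holds. Let $c$ be a wandering algebraic integer whose minimal polynomial lies in $\mathcal{U}_D$ and has no root in $[-2,0]$. Assume that all iterates of $\phi$ are irreducible over $K=\Q(c)$. Then $[K_n:K_{n-1}]=2^{2^{n-1}}$ for all but at most $k_D$ values of $n$. In particular, $G_\infty(K,c)$ has finite index in $\Aut(T_\infty)$.
\end{theorem}

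By Eisenstein's criterion, the irreducibility hypothesis holds as soon as some prime divides $c$ exactly once. We stress that our bounds have content only in large degree. They give nothing new over $\Q$, and density exactly one in a fixed degree remains open.

We now describe the proofs. Surjectivity is equivalent to the independence of $-c_1,c_2,c_3,\dots$ modulo squares. Modulo $c_k+c_{k+1}$, every term after $c_k$ equals $-c_k$. The method of Odoni and Stoll, in the form given in \cite{stoll2}, uses this to exclude a relation with least index $k$ whenever $-1$ has Jacobi symbol $-1$ for this modulus. That is a single test for each $k$, and it must succeed for all large $k$ at once. To approach density one we need many tests for each $k$.

We use the moduli $c_k+c_{k+s}$ for all $s$ up to some bound. The obstacle is that the terms after $c_k$ now run through a cycle of length $s$, and we do not know which of them occur in the relation. Quadratic reciprocity shows that their residue symbols depend only on local data which are periodic in $k$. Comparing $k$ with $k-P$ for a suitable period $P$ therefore cancels all of them, and only the symbol of $-1$ survives. This is Proposition \ref{prop:criterion}. The use of reciprocity to study squares in divisibility sequences is classical for Lucas sequences; see \cite{granville} and its references.

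It then remains to show that the tests are nearly independent as $c$ varies $2$-adically. At an unramified prime with residue field $\F_{2^f}$, they are governed by the traces of $c/c_s^{2^k}$. The Weil bound handles the resulting character sums except when $k$ is close to $f/2$ modulo $f$. In that range we view the sum as one over the fixed points of a square root of Frobenius on a surface, as is done for the Suzuki and Ree groups in \cite[Section 11]{DL}. This is carried out in Section \ref{sec:sums}. The finitely many small values of $k$ are removed by a sieve in Section \ref{sec:galois}.

\section{Background on critical orbits, residue symbols, and character sums}

We collect here the results from the literature that we need. Implied constants are absolute unless indicated by a subscript, and Haar measures have total mass one.

\subsection{The critical orbit and maximality}

We use the notation $c_n$ and the word wandering over any field. If $c$ is wandering and $j>b\ge0$, then $c_j+c_b\ne0$, since otherwise $c_{j+1}=c_{b+1}$. For $j\ge0$ and $s\ge 1$ we have
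\begin{equation}\label{eq:diff}
c_{j+1+s}-c_{j+1}=(c_{j+s}-c_j)(c_{j+s}+c_j).
\end{equation}
Put $\tau_n(x)=x+x^2+x^4+\dots+x^{2^{n-1}}$. For integral $c$, induction gives
\begin{equation}\label{eq:mod2}
c_n\equiv\tau_n(c),\qquad c_{j+s}\pm c_j\equiv c_s^{2^j}\pmod 2.
\end{equation}
In particular, a prime above $2$ of residue degree $f$ divides $c_n$ whenever $2f\mid n$.

The next statement is rigid divisibility. Over $\Z$ it is in \cite{odoni} and \cite{stoll}. The version we need is a case of a theorem of Goksel and Jones.

\begin{proposition}[{\cite[Theorem 1.3]{GJ}}]\label{prop:rigid}
Let $c$ lie in a Dedekind domain, and let $v$ be the valuation at a non-zero prime. If $v(c_n)>0$, then $v(c_{jn})=v(c_n)$ for all $j\ge1$. If $v(c_m)>0$ and $v(c_n)>0$, then $v(c_{\gcd(m,n)})>0$.
\end{proposition}

Set $c_1^*=-c_1$ and $c_n^*=c_n$ for $n\ge2$. A \textit{relation} for $c$ over $K$ is a non-empty finite set $A$ of positive integers such that $\prod_{n\in A}c_n^*$ is a square in $K$.

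\begin{proposition}\label{prop:max}
Let $K$ be a number field and let $c\in K$ be wandering.
\begin{enumerate}
\item $G_\infty(K,c)=\Aut(T_\infty)$ if and only if $c$ has no relation over $K$.
\item If $n\ge2$ and $\phi^{n-1}$ is irreducible over $K$, then $[K_n:K_{n-1}]=2^{2^{n-1}}$ if and only if $c_n$ is not a square in $K_{n-1}$.
\end{enumerate}
\end{proposition}

Both parts go back to \cite[Section 1]{stoll}. For general $K$ see \cite[Lemma 14]{HJLMS} and \cite[Theorem 3.7]{galrat}, respectively.

\subsection{Quadratic residue symbols}\label{subsec:symbols}

Let $S$ be a finite set of places of $K$ containing all those above $2$ and $\infty$. For non-zero $x,y\in\OO_K$ with no common prime factor outside $S$, put
$$
\leg{x}{y}=\prod_{\p\notin S,\ \p\mid y}\leg{x}{\p}^{v_\p(y)}.
$$
This symbol is multiplicative in each entry, and depends on $x$ only modulo $y$. For $x,y\in K^\times$, let $\langle x,y\rangle=\prod_{v\in S}(x,y)_v$ be the product of the quadratic Hilbert symbols at $S$. It depends only on the classes of $x$ and $y$ in the groups $K_v^\times/K_v^{\times2}$ for $v\in S$. Hilbert's product formula \cite[Section VI.8]{neukirch} gives the reciprocity law
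\begin{equation}\label{eq:recip}
\leg{x}{y}=\langle x,y\rangle\leg{y}{x}.
\end{equation}

Define a locally constant character $\chi:\Q_2^\times\to\{\pm1\}$ by $\chi(2^mu)=(-1)^{(u-1)/2}$ for $u\in\Z_2^\times$. Since $\leg{-1}{\p}=\chi(N\p)$ for odd $\p$, every $y\in K^\times$ satisfies
\begin{equation}\label{eq:chi}
\chi\big(|N_{K/\Q}(y)|\big)=\prod_{\p\nmid2}\leg{-1}{\p}^{v_\p(y)}.
\end{equation}

\subsection{Character sums and cohomology}

Let $q$ be a power of $2$, and let $\Tr$ be the trace from $\F_q$ to $\F_2$. Cohomology is taken after base change to $\overline{\F}_2$.

\begin{theorem}\label{thm:tools}
The following hold.
\begin{enumerate}
\item \textup{(Weil; see \cite{moreno}.)} If $h\in\F_q(x)$ is not of the form $u^2+u$ with $u\in\overline{\F}_2(x)$, then the sum of $(-1)^{\Tr h(x)}$ over the $x\in\PP^1(\F_q)$ that are not poles of $h$ has absolute value at most $2(\deg h)\sqrt q$.
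\item \textup{(Deligne \cite[Section 3.3]{deligne}.)} If $Z$ is a variety over $\F_q$, then the eigenvalues of its $q$-power Frobenius endomorphism on $H^i_c(Z,\Q_3)$ are algebraic, with all complex absolute values at most $q^{i/2}$.
\item \textup{(Katz \cite{katz}.)} If $Z\subseteq\mathbb{A}^N$ is defined by $r$ equations of degree at most $\delta$, then $\sum_i\dim H^i_c(Z,\Q_3)\le6\cdot2^r(r\delta+3)^{N+1}$.
\item \textup{(Varshavsky \cite[Theorem 2.3.2]{varshavsky}.)} Let $Y$ be a proper variety, $\Psi:Y\to Y$ a morphism, and $U\subseteq Y$ an open set with $\Psi^{-1}(U)=U$, all defined over $\F_2$. Let $\Phi$ be the composite of $\Psi$ with the $2$-power Frobenius. For any constructible $\Q_3$-sheaf $\mathcal{L}$ on $U_{\overline{\F}_2}$ and any morphism $u:\Phi^*\mathcal{L}\to\mathcal{L}$,
$$
\sum_{x\in U(\overline{\F}_2),\ \Phi(x)=x}\tr(u\mid\mathcal{L}_x)=\sum_i(-1)^i\tr\big(u\mid H^i_c(U,\mathcal{L})\big).
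$$
\end{enumerate}
\end{theorem}

Part (4) is the case of the correspondence $(\Psi,\mathrm{id})$ in Varshavsky's theorem. His threshold for the Frobenius twist is a ramification degree of the second map, here equal to $1$, so a single twist suffices.

\section{Reciprocity and relations in the critical orbit}\label{sec:relations}

Our aim in this section is to exclude relations with a given least index. We start with the local periodicity on which the argument rests.

\begin{lemma}\label{lem:periodic}
Let $F$ be an extension of $\Q_p$ of degree at most $D$, with normalized valuation $v$, and let $c\in\OO_F$ be wandering. Let $s,P\ge1$ satisfy $v(2c_s)>0$ and $v(c_P)>0$, and let $j\ge(3D+2)(P+s)$. Then the classes in $F^\times/F^{\times2}$ of
$$
c_j+c_b\quad(0\le b<s)\qquad\text{and}\qquad c_j+c_{j+s}
$$
are unchanged when $j$ is replaced by $j+P$. Moreover, if $v(c_s)>0$ then $c_j+c_{j+s}$ has the same class as $2c_j$.
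\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer. Since $v(2)\le D$, any element congruent to $1$ modulo $\pi^{2D+1}$ is a square. Put $\Delta_i=c_{i+P}-c_i$. By Eq.~\ref{eq:diff}, $\Delta_{i+1}=\Delta_i(c_{i+P}+c_i)$, and the last factor has positive valuation whenever $P\mid i$. Thus for $i>b\ge0$,
$$
v(\Delta_i)\ge v(\Delta_{b+1})+\lfloor(i-b-1)/P\rfloor.
$$
Let $m=v(c_j+c_b)$, where $0\le b<j$. Then $c_{j+1}\equiv c_{b+1}\pmod{\pi^m}$, so the sequences $(c_i)_{i>b}$ and $(\Delta_i)_{i>b}$ are purely periodic modulo $\pi^m$. As $v(\Delta_i)\to\infty$, this forces $v(\Delta_{b+1})\ge m$. Therefore
\begin{equation}\label{eq:close}
v(c_{j+P}-c_j)\ge v(c_j+c_b)+\lfloor(j-b-1)/P\rfloor.
\end{equation}
For $b<s$ the last term is at least $3D+2$, so $(c_{j+P}+c_b)/(c_j+c_b)$ is a square.

Suppose that $v(c_s)>0$. Then Eq.~\ref{eq:close} also holds with $s$ in place of $P$, and with $b=0$ it shows that
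$$
\frac{c_j+c_{j+s}}{2c_j}=1+\frac{c_{j+s}-c_j}{2c_j}\equiv1\pmod{\pi^{2D+2}}.
$$
Hence $c_j+c_{j+s}$ has the class of $2c_j$. The same holds at $j+P$, and we have already seen that $c_j$ and $c_{j+P}$ have the same class.

Suppose finally that $v(c_s)=0$. Then $p=2$, and $c_j+c_{j+s}$ is a unit by Eq.~\ref{eq:mod2}. Replacing $j$ by $j+P$ adds $\Delta_j+\Delta_{j+s}$, which has valuation at least $3D+2$, so the class is again unchanged.
\end{proof}

Given positive integers $D$ and $I$, we put
\begin{equation}\label{eq:k0}
P_0=2\cdot D!\cdot I!,\qquad k_0=k_0(D,I)=(3D+3)(P_0+I).
\end{equation}
For wandering $c\in\OO_K$ and $k,s\ge1$, define
$$
\epsilon(k,s)=\chi\left(\left|N_{K/\Q}\left(\frac{c_k+c_{k+s}}{c_{\gcd(k,s)}}\right)\right|\right).
$$

\begin{proposition}\label{prop:criterion}
Let $K$ have degree $D$, and let $c\in\OO_K$ be wandering, with no real conjugate in $[-2,0]$. Suppose that $k\ge k_0(D,I)$ and that $\epsilon(k,s)=-1$ for some $s\le I$. If $A$ is a finite set of integers with least element $k$, then $\prod_{n\in A}c_n$ has odd valuation at some odd prime of $K$. In particular, $A$ is not a relation.
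\end{proposition}

\begin{proof}
Let $S$ consist of the infinite places and the primes dividing $2c_s$, and use the symbols of Section \ref{subsec:symbols}. For $j\ge1$ put $M_j=c_j+c_{j+s}$. By Eq.~\ref{eq:diff},
\begin{equation}\label{eq:cycle}
c_{n+s}\equiv c_n\pmod{M_j}\qquad\text{for all }n>j.
\end{equation}
If a prime $\p$ divides both $M_j$ and some $c_n$ with $n\ge1$, then we may replace $n$ by a multiple exceeding $j$ to get $c_s\equiv c_{n+s}\equiv c_n\equiv0\pmod\p$. Thus $\p\in S$, and all the symbols $\leg{c_n}{M_j}$ are defined.

We first express these symbols in local terms. Let $n>j$, choose $a\in\{1,\dots,s\}$ with $a\equiv n-j\pmod s$, and put
$$
x=c_{j+a},\qquad y=c_j+c_{s-a}.
$$
Then $c_n\equiv x\pmod{M_j}$ by Eq.~\ref{eq:cycle}. Since $c_{j+s}=\phi^{s-a}(x)\equiv c_{s-a}\pmod x$, we have $M_j\equiv y\pmod x$. Since $\phi^a$ is even, we have $x=\phi^a(c_j)\equiv\phi^a(-c_{s-a})=c_s\pmod y$. In particular $x$ and $y$ have no common prime factor outside $S$. Applying Eq.~\ref{eq:recip} three times, and noting that $c_s$ has no prime factor outside $S$, we obtain
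\begin{equation}\label{eq:local}
\begin{split}
\leg{c_n}{M_j}&=\langle x,M_j\rangle\leg{y}{x}=\langle x,M_j\rangle\langle x,y\rangle\leg{c_s}{y}\\
&=\langle x,M_j\rangle\langle x,y\rangle\langle c_s,y\rangle.
\end{split}
\end{equation}

We now compare $j=k$ with $j=k-P_0$. For a given $n>k$ these lead to the same $a$, because $s\mid P_0$. Every prime in $S$ divides $c_{P_0}$, by Eq.~\ref{eq:mod2} or Proposition \ref{prop:rigid}. So by Lemma \ref{lem:periodic}, each of $x$, $y$, and $M_j$ has the same square class for the two values of $j$ at every finite place of $S$. At a real place all of these numbers are positive. This is clear where $c>0$, and where $c<-2$ it holds because $c_i>|c|$ for all $i\ge2$. Put $M=M_kM_{k-P_0}$. We conclude that $M$ is a square at every place of $S$, and from Eq.~\ref{eq:local} that
\begin{equation}\label{eq:later}
\leg{c_n}{M}=1\qquad\text{for all }n>k.
\end{equation}
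On the other hand, $c_k\equiv c_{k+s}\pmod{M_{k-P_0}}$ while $c_k\equiv-c_{k+s}\pmod{M_k}$. Hence
\begin{equation}\label{eq:first}
\leg{c_k}{M}=\leg{-1}{M_k}\leg{c_{k+s}}{M}=\leg{-1}{M_k}.
\end{equation}

Next we identify this sign. Let $t=\gcd(k,s)$. By Proposition \ref{prop:rigid}, $c_t$ has no prime factor outside $S$, and $v_\p(c_t)=v_\p(c_k)$ for all $\p\mid c_s$. By the last assertion of Lemma \ref{lem:periodic}, $M_k/c_t$ therefore has even valuation at each odd prime of $S$. Eq.~\ref{eq:chi} now gives $\leg{-1}{M_k}=\epsilon(k,s)=-1$.

Let $\Pi=\prod_{n\in A}c_n$. Eqs.~\ref{eq:later} and \ref{eq:first} give $\leg{\Pi}{M}=-1$. But $\langle\Pi,M\rangle=1$, so $\leg{M}{\Pi}=-1$ by Eq.~\ref{eq:recip}. Thus $\Pi$ has odd valuation at a prime outside $S$.
\end{proof}

For small $k$ we use individual primes, by the argument of \cite[Section 4]{stoll2}. For $k\ge2$ let $m_k\in\Z[z]$ be the polynomial with $m_k(c)=(c_k+c_{k+1})/c$. It is monic of degree $2^k-1$.

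\begin{lemma}\label{lem:small}
Let $c\in\OO_K$ be wandering and let $k_1\ge2$. Suppose that there are primes $\p_k$ of norm congruent to $3$ modulo $4$, for $1\le k<k_1$, such that $v_{\p_1}(c)=1$ and $\p_k\mid m_k(c)$ for $k\ge2$. Then every relation for $c$ has least element at least $k_1$.
\end{lemma}

\begin{proof}
Let $A$ be a relation and put $\Pi=\prod_{n\in A}c_n^*$. We have $c_n/c\equiv1\pmod c$ for all $n\ge1$, so $\#A=v_{\p_1}(\Pi)$ is even. If $1\in A$, then the square $\Pi/c^{\#A}$ is $-1$ modulo $\p_1$, which is impossible. Suppose that $k=\min A$ satisfies $2\le k<k_1$. Modulo $\p_k$ we have $c_n\equiv-c_k$ for all $n>k$. Moreover $c_k\not\equiv0$, since otherwise $c=c_{k+1}-c_k^2\equiv0$ and $m_k(c)\equiv2$. Hence $\Pi\equiv-c_k^{\#A}$ is not a square modulo $\p_k$, a contradiction.
\end{proof}

\section{Character sums and $2$-adic distribution results}\label{sec:sums}

Here we study the contribution to $\epsilon(k,s)$ of one unramified prime above $2$. Throughout the section $f\ge384$, and
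$$
q=2^f,\qquad I=\lfloor f/128\rfloor,\qquad Q=\tau_1\tau_2\cdots\tau_I\in\F_2[x].
$$
Thus $I\ge3$ and $\deg Q=2^I-1$. We write $W$ for the ring of integers in the unramified extension of $\Q_2$ of degree $f$, and $N$ for the norm from that extension to $\Q_2$. A bar denotes reduction to $\F_q$.

\begin{lemma}\label{lem:trace}
Let $c\in W$ and $x=\bar c$, and suppose that $\tau_s(x)\neq0$. Then
$$
\chi\big(N(c_k+c_{k+s})\big)=(-1)^{\Tr(x/\tau_s(x)^{2^k})}\qquad\text{for all }k\ge1.
$$
Moreover, replacing $c$ by $c+2\delta$ with $\delta\in W$ multiplies $\chi(N(c_s))$ by $(-1)^{\Tr(\bar\delta/\tau_s(x))}$.
\end{lemma}

\begin{proof}
Expanding the norm modulo $4$ gives $\chi(N(1+2u))=(-1)^{\Tr\bar u}$ for $u\in W$. Put $\Delta_j=c_{j+s}-c_j$, a unit with reduction $\tau_s(x)^{2^j}$. Eq.~\ref{eq:diff} reads $\Delta_{j+1}=\Delta_j^2(1+2c_j/\Delta_j)$. Since $c_k+c_{k+s}=\Delta_{k+1}/\Delta_k$, the exponent we seek is
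$$
\Tr\left(\frac{\bar c_k}{\tau_s(x)^{2^k}}\right)+\Tr\left(\frac{\bar c_{k-1}}{\tau_s(x)^{2^{k-1}}}\right)=\Tr\left(\frac{\bar c_k+\bar c_{k-1}^{\,2}}{\tau_s(x)^{2^k}}\right),
$$
and $\bar c_k+\bar c_{k-1}^{\,2}=x$. For the second claim, $\tau_s'=1$ in $\F_2[x]$, so the substitution changes $c_s$ to $c_s(1+2\delta/c_s)$ modulo $4$.
\end{proof}

For a non-empty set $B\subseteq\{1,\dots,I\}$, put $R_B=\sum_{s\in B}1/\tau_s\in\F_2(x)$. This rational function has degree less than $2^I$.

\begin{lemma}\label{lem:pole}
The function $R_B$ has a simple pole of residue $1$ at some $\xi\in\overline{\F}_2$. If $\max B\ge3$, we may take $\xi\notin\{0,1\}$.
\end{lemma}

\begin{proof}
Let $s=\max B$. The case $s=1$ is clear, so let $s\ge2$. Since $\tau_s'=1$, the polynomial $\tau_s$ has $2^{s-1}-1$ distinct non-zero roots. The polynomials $\tau_1,\dots,\tau_{s-1}$ have at most $2^{s-1}-s$ non-zero roots between them. Take for $\xi$ a non-zero root of $\tau_s$ that is not among these. If $s\ge3$, then $\tau_2(\xi)\ne0$, so $\xi\ne1$.
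\end{proof}

The next estimate is uniform in $k$, which is essential for us.

\begin{proposition}\label{prop:sum}
Let $B\subseteq\{3,\dots,I\}$ be non-empty, let $R=R_B$, and let $k\ge1$. Then
$$
\Sigma=\sum_{x\in\F_q,\ Q(x)\ne0}(-1)^{\Tr(xR(x)^{2^k})}
$$
satisfies $|\Sigma|\ll q2^{-I}$.
\end{proposition}

\begin{proof}
Choose $a\equiv k\pmod f$ with $1\le a\le f$, and put $b=f-a$. The exponent in $\Sigma$ is $\Tr(xR(x)^{2^a})=\Tr(x^{2^b}R(x))$. Let $\xi\notin\{0,1\}$ be as in Lemma \ref{lem:pole}. Note that a function with a pole of odd order is not of the form $u^2+u$.

\textbf{Case 1.} Suppose that $b\le f/2-2I$. The function $h=x^{2^b}R$ has a simple pole at $\xi$, and degree at most $2^b+2^I\le2^{f/2-I}$. The sum in Theorem \ref{thm:tools}(1) differs from $\Sigma$ by at most $2^I$ terms, so $|\Sigma|\le2q2^{-I}+2^I\ll q2^{-I}$.

\textbf{Case 2.} Suppose that $a\le f/2-2I$. The function $h=xR^{2^a}$ has degree at most $2^{a+I}\le2^{f/2-I}$. Let $\eta\in\overline{\F}_2$ satisfy $\eta^{2^a}=\xi$. Modulo functions of the form $u^2+u$, we may replace $h$ by $\eta R+(x+\xi)R^{2^a}$. If $a\ge2$, this has a pole of odd order $2^a-1$ at $\xi$. If $a=1$, it has a simple pole there with residue $\eta+1\ne0$. We conclude as in Case 1.

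\textbf{Case 3.} Suppose that $a,b>f/2-2I$. Then $a,b\ge1$ and $|a-b|<4I$. Let $U\subset\PP^1\times\PP^1$ be the set of $(x,y)\in\mathbb{A}^2$ with $Q(x)Q(y)\ne0$, and let
$$
\Phi(x,y)=(y^{2^a},x^{2^b}).
$$
Since $a,b\ge1$ and $Q\in\F_2[x]$, we are in the setting of Theorem \ref{thm:tools}(4). The map $\Phi^2$ is the $q$-power Frobenius. The fixed points of $\Phi$ in $U$ are the points $(x,x^{2^b})$ with $x\in\F_q$ and $Q(x)\ne0$.

Put $h(x,y)=yR(x)$, and let $Z\to U$ be the \'etale double cover
$$
z^2+z=h+h\circ\Phi=yR(x)+x^{2^b}R(y)^{2^a}.
$$
The right side has a simple pole along $x=\xi$, so $Z$ is geometrically irreducible. In characteristic $2$ we have $\tau_f(w)^2+\tau_f(w)=\tau_f(w^2+w)=w^q+w$. Since $h^q=h\circ\Phi^2$, it follows that
$$
\widetilde\Phi(x,y,z)=\big(\Phi(x,y),\,z+\tau_f(h(x,y))\big)
$$
is a finite endomorphism of $Z$ commuting with $z\mapsto z+1$. Its square sends $z$ to $z+\tau_f(z^2+z)=z^q$, and so is the $q$-power Frobenius of $Z$.

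Let $\mathcal{L}$ be the summand of the direct image of $\Q_3$ under $Z\to U$ on which $z\mapsto z+1$ acts by $-1$. The map $\widetilde\Phi$ induces $u:\Phi^*\mathcal{L}\to\mathcal{L}$. Over the fixed point $(x,x^{2^b})$, it translates $z$ by $\Tr(x^{2^b}R(x))$. Hence Theorem \ref{thm:tools}(4) gives
\begin{equation}\label{eq:lefschetz}
\Sigma=\sum_{i=0}^4(-1)^i\tr\big(\widetilde\Phi^*\mid H^i_c(Z,\Q_3)^-\big),
\end{equation}
where the superscript denotes the $(-1)$-eigenspace of $z\mapsto z+1$. This eigenspace is zero for $i=4$, as $Z$ is geometrically irreducible. For $i\le3$, Theorem \ref{thm:tools}(2) applied to $\widetilde\Phi^2$ shows that the eigenvalues of $\widetilde\Phi^*$ have absolute value at most $q^{3/4}$.

It remains to bound the Betti numbers. Let $m=\min\{a,b\}$ and $h_1=x^{2^{b-m}}R(y)^{2^{a-m}}$, so that $h\circ\Phi=h_1^{2^m}$. Replacing $z$ by $z+\tau_m(h_1)$ turns the equation of $Z$ into $z^2+z=h+h_1$. Introduce coordinates $x',y'$ with $x'Q(x)=y'Q(y)=1$. Then $R(x)$ is a polynomial of degree less than $2^I$ in $x$ and $x'$, and likewise for $R(y)$. As $|a-b|<4I$, the variety $Z$ is cut out in $\mathbb{A}^5$ by three equations of degree at most $2^{5I}$. By Theorem \ref{thm:tools}(3) and Eq.~\ref{eq:lefschetz},
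$$
|\Sigma|\ll2^{30I}q^{3/4}\le q2^{-I},
$$
since $31I\le f/4$.
\end{proof}

We can now show that the signs at our prime rarely follow a prescribed pattern. The function $\lambda$ below will record the contribution of the other places.

\begin{proposition}\label{prop:measure}
Let $L$ be a multiple of $f$, and let $\mathcal{K}$ be a set of positive integers. For $k\in\mathcal{K}$ and $1\le s\le I$, let $\lambda(k,s)\in\{\pm1\}$ depend only on $s$, $\gcd(k,s)$, and $k$ modulo $L$. Consider the wandering $c\in W$ for which there is some $k\in\mathcal{K}$ with
\begin{equation}\label{eq:bad}
\chi\left(N\left(\frac{c_k+c_{k+s}}{c_{\gcd(k,s)}}\right)\right)=\lambda(k,s)\qquad\text{for all }s\le I.
\end{equation}
These $c$ form a set of measure $O(L2^{-f/200})$.
\end{proposition}

\begin{proof}
Let $\mathcal{X}$ be the set of $x\in\F_q$ such that $Q(x)\ne0$ and $1/\tau_1(x),\dots,1/\tau_I(x)$ are linearly independent over $\F_2$. Each $R_B$ is non-zero by Lemma \ref{lem:pole}, so at most $4^I$ elements of $\F_q$ lie outside $\mathcal{X}$. At the cost of a set of measure $4^I/q\le2^{-I}$, we may assume that $\bar c\in\mathcal{X}$. Put
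$$
\beta(c)=\big(\chi(N(c_t))\big)_{1\le t\le I}\in\{\pm1\}^I.
$$
By the second part of Lemma \ref{lem:trace} and the non-degeneracy of the trace form, $\beta(c)$ is uniformly distributed as $c$ varies over any one residue class $x\in\mathcal{X}$.

Call $k,k'\in\mathcal{K}$ equivalent if $k\equiv k'\pmod L$ and $\gcd(k,s)=\gcd(k',s)$ for all $s\le I$. These greatest common divisors are determined by the set of prime powers up to $I$ that divide $k$. So there are at most $L2^{o(I)}$ equivalence classes.

Fix a class and a vector $\beta\in\{\pm1\}^I$. Suppose that $\beta(c)=\beta$ and that Eq.~\ref{eq:bad} holds for some $k$ in the class. By Lemma \ref{lem:trace}, the traces $\Tr(x/\tau_s(x)^{2^k})$ for $3\le s\le I$ then take prescribed values at $x=\bar c$. Both the traces and the prescribed values are independent of the choice of $k$ in the class. By orthogonality of characters and Proposition \ref{prop:sum}, the number of such $x$ is at most
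$$
2^{-(I-2)}\Big(q+\sum_{\emptyset\ne B\subseteq\{3,\dots,I\}}O(q2^{-I})\Big)\ll q2^{-I}.
$$
Each of them accounts for a set of $c$ of measure $2^{-I}/q$. Summing over the $2^I$ vectors $\beta$ and over the classes gives total measure $O(L2^{-I+o(I)})$, which is $O(L2^{-f/200})$.
\end{proof}

\section{Galois-theoretic results over number fields}\label{sec:galois}

In this section we prove the three theorems of the introduction. We begin by isolating the $2$-adic condition.

\begin{definition}\label{def:admissible}
Let $E$ be a commutative $\Q_2$-algebra of dimension $D$, let $c\in E$ be integral over $\Z_2$, and let $I\ge1$. With $P_0$ and $k_0$ as in Eq.~\ref{eq:k0}, let $\mathcal{K}=\{k_0,\dots,k_0+P_0-1\}$. For $\omega\in\{\pm1\}$, put $\omega_{k,s}=\omega$ if $\gcd(k,s)=1$, and $\omega_{k,s}=1$ otherwise. We call $c$ \textit{$I$-admissible} if the following hold:
\begin{enumerate}
\item $c_s$ and $c_k+c_{k+s}$ have non-zero norm for all $k\in\mathcal{K}$ and $1\le s\le I$;
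\item for each $k\in\mathcal{K}$ and each $\omega\in\{\pm1\}$, there is $s\le I$ with
\begin{equation}\label{eq:admissible}
\omega_{k,s}\,\chi\left(N_{E/\Q_2}\left(\frac{c_k+c_{k+s}}{c_{\gcd(k,s)}}\right)\right)=-1.
\end{equation}
\end{enumerate}
\end{definition}

The finitely many norms involved are resultants with the characteristic polynomial of $c$. So we may equally call a monic $g\in\Z_2[z]$ $I$-admissible, and this is an open condition on $g$.

\begin{lemma}\label{lem:global}
Let $K$ have degree $D$, and let $c\in\OO_K$ be wandering, with no real conjugate in $[-2,0]$. Suppose that $c$ is $I$-admissible in $K\otimes\Q_2$. Then for every non-empty finite set $A$ of integers with $\min A\ge k_0(D,I)$, the product $\prod_{n\in A}c_n$ has odd valuation at some odd prime.
\end{lemma}

\begin{proof}
For $n\ge2$ the real conjugates of $c_n$ are positive. So if $\omega$ is the sign of $N_{K/\Q}(c)$, then the left side of Eq.~\ref{eq:admissible} is $\epsilon(k,s)$ for all $k\ge2$. By Lemma \ref{lem:periodic} at the primes above $2$, it has period $P_0$ in $k$ for $k\ge k_0$. Thus for every $k\ge k_0$ there is $s\le I$ with $\epsilon(k,s)=-1$, and Proposition \ref{prop:criterion} applies.
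\end{proof}

\begin{lemma}\label{lem:fiber}
Let $f$, $I$, and $W$ be as in Section \ref{sec:sums}. Let $E'$ be a finite product, possibly empty, of finite extensions of $\Q_2$, and let $c'\in E'$ have integral wandering components. Let $L$ be the least common multiple of $f$ and the residue degrees of the factors of $E'$. Then the $c\in W$ for which $(c,c')\in W[1/2]\times E'$ is not $I$-admissible have measure $O(L2^{-f/200})$.
\end{lemma}

\begin{proof}
Let $D=f+\dim E'$. Since $2L\le P_0$, Lemma \ref{lem:periodic} applies to each factor of $E'$ with $P=2L$ and any $j\ge k_0$. Hence, for each $\omega$ and for $k\in\mathcal{K}$,
$$
\lambda(k,s)=\omega_{k,s}\,\chi\left(N_{E'/\Q_2}\left(\frac{c'_k+c'_{k+s}}{c'_{\gcd(k,s)}}\right)\right)
$$
depends only on $s$, $\gcd(k,s)$, and $k$ modulo $2L$. If $c$ is wandering and $(c,c')$ is not $I$-admissible, then Eq.~\ref{eq:bad} holds for some $k\in\mathcal{K}$ and one of these two functions $\lambda$. Only countably many $c$ are not wandering, so Proposition \ref{prop:measure} gives the result.
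\end{proof}

From here on we treat two families in parallel: the monic $g\in\Z[z]$ of a fixed degree $D$, and the elements $c\in\OO_K$ for a fixed field $K$ as in Theorem \ref{intro: fixed alias}. In the first family, $c$ denotes a root of $g$ and $K=\Q(c)$. Both orderings are equidistributed in residue classes. It follows that the parameters lying in a given $2$-adic open set have lower density at least the measure of that set.

\begin{lemma}\label{lem:sieve}
Fix $k_1\ge2$. In either family, the following hold for a set of parameters of density one: $g$ is irreducible (in the first family), $c$ is wandering with no real conjugate in $[-2,0]$, and every relation for $c$ has least element at least $k_1$.
\end{lemma}

\begin{proof}
For every large prime $p$, a proportion at least $1/(2D)$ of the $g$ are irreducible modulo $p$. So the reducible $g$ have density zero. If $H(g)\le X$ and $g$ has a root of absolute value at most $2$, then $a_D\ll_DX^{D-1}$. These $g$ also have density zero, as do the $c\in\OO_K$ with a conjugate of absolute value at most $2$. For the remaining parameters, $|c_n|$ is strictly increasing in every embedding, so $c$ is wandering.

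We now verify the hypotheses of Lemma \ref{lem:small}. Let $m$ be one of $z,m_2,\dots,m_{k_1-1}$. Let $K'=\Q$ in the first family and $K'=K$ in the second. Then $\sqrt{-1}\notin K'$, because $K'$ has an unramified prime above $2$. Since $m$ has odd degree, it has a root $\theta$ of odd degree over $K'$, and $\sqrt{-1}\notin K'(\theta)$. By the Chebotarev density theorem, there is a set $\mathcal{P}$ of primes $p\equiv3\pmod4$ with $\sum_{p\in\mathcal{P}}1/p=\infty$, each of which is the norm of a prime of $K'(\theta)$. For $p\in\mathcal{P}$ choose an integer $r_p$ with $p\mid m(r_p)$, taking $r_p=0$ if $m=z$.

In the second family choose a prime $\p$ of $K$ of norm $p$, and consider the condition $v_\p(c-r_p)=1$. In the first family consider the condition $v_p(g(r_p))=1$. As $g(r_p)=\pm N_{K/\Q}(c-r_p)$ for irreducible $g$, this too provides a prime $\p$ of norm $p$ with $v_\p(c-r_p)=1$. In both cases $\p\mid m(c)$, and $v_\p(c)=1$ if $m=z$.

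Each of these is a congruence condition modulo $p^2$ of density $1/p-1/p^2$. Since $\prod_{p\in\mathcal{P}}(1-1/p+1/p^2)=0$, the parameters satisfying none of them have density zero. There are finitely many $m$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:fixed}]
By enlarging $C$ we may assume that $f\ge384$. Let $I=\lfloor f/128\rfloor$ and $D=[K:\Q]$, and write $K\otimes\Q_2=W[1/2]\times E'$. Almost every integral $c'\in E'$ has wandering components. By Lemma \ref{lem:fiber} and Fubini's theorem, the $I$-admissible elements of $\OO_K\otimes\Z_2$ form an open set of measure $1-O(L2^{-f/200})$.

Suppose that $c\in\OO_K$ lies in this set, and also in the set of density one given by Lemma \ref{lem:sieve} with $k_1=k_0(D,I)$. Then $c$ has no relation with least element below $k_1$, and by Lemma \ref{lem:global} it has no other relation. Proposition \ref{prop:max}(1) gives $G_\infty(K,c)=\Aut(T_\infty)$.
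\end{proof}

For the other two theorems, put $k_D=k_0(D,D)$. Let $\mathcal{U}_D$ be the open set of monic $g\in\Z_2[z]$ of degree $D$ that are $I$-admissible for some $I\le D$.

\begin{lemma}\label{lem:UD}
The complement of $\mathcal{U}_D$ has measure $O(\exp(-D^{1/3}))$.
\end{lemma}

\begin{proof}
We may assume that $m=D^{3/5}$ is at least $384$. We first show that most monic $\bar g\in\F_2[z]$ of degree $D$ have a simple irreducible factor of degree greater than $m$. The proportion with a repeated irreducible factor of such degree is at most $\sum_{j>m}2^j4^{-j}\le2^{1-m}$. Let $y=e^{1/m}$. There are at most $2^j/j$ monic irreducibles $\pi$ of degree $j$, so the proportion of $\bar g$ with no irreducible factor of degree greater than $m$ is at most
$$
y^{-D}\prod_{\deg\pi\le m}\big(1-(y/2)^{\deg\pi}\big)^{-1}\le e^{-D/m}\exp\Big(O\Big(\sum_{j\le m}\frac1j\Big)\Big)\le e^{-D^{2/5}}D^{O(1)}.
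$$

Now fix $f$ with $m<f\le D$, and let $I$ and $W$ be as in Section \ref{sec:sums}. Write $g_c$ for the characteristic polynomial of $c\in W$. If $\bar g$ has a simple irreducible factor of degree $f$, then Hensel's lemma gives $g=g_ch$ with $c\in W$ and $h\in\Z_2[z]$ monic of degree $D-f$. In coordinates, $(c,h)\mapsto g_ch$ is a polynomial map $\Z_2^D\to\Z_2^D$ with coefficients in $\Z_2$. It sends each ball into a ball of the same radius, and so does not increase measure.

Almost every $h$ is separable with wandering roots. For such $h$, apply Lemma \ref{lem:fiber} with $E'=\Q_2[z]/(h)$ and $c'$ the class of $z$. The number $L$ is the least common multiple of positive integers with sum at most $D$, so $L\le\exp(O(\sqrt{D\log D}))$ by Landau's theorem \cite{landau}. Integrating over $h$ and summing over $f$, we find that the $g\notin\mathcal{U}_D$ whose reduction has a simple irreducible factor of degree greater than $m$ have measure
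$$
\ll\exp\big(O(\sqrt{D\log D})\big)\,2^{-D^{3/5}/200}.
$$
All three bounds are $O(\exp(-D^{1/3}))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:all}]
By Lemma \ref{lem:UD}, the $g\in\Z[z]$ lying in $\mathcal{U}_D$ have lower density $1-O(\exp(-D^{1/3}))$. Intersect this set with the set of density one given by Lemma \ref{lem:sieve} with $k_1=k_D$. Since $k_D\ge k_0(D,I)$ for all $I\le D$, Lemma \ref{lem:global} shows that a root $c$ of any $g$ in the intersection has no relation over $\Q(c)$. Now apply Proposition \ref{prop:max}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:index}]
The measure of $\mathcal{U}_D$ is given by Lemma \ref{lem:UD}. Let $c$ be as in the statement, and let $V$ be the collection of finite sets $A$ of positive integers such that $\prod_{n\in A}c_n$ has even valuation at every odd prime. This is an $\F_2$-vector space under symmetric difference. By Lemma \ref{lem:global}, the linear map $A\mapsto A\cap[1,k_D)$ is injective on $V$. Thus $\dim V<k_D$.

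Call $n$ exceptional if no odd prime divides $c_n$ to an odd power without dividing $c_1\cdots c_{n-1}$. As in \cite{odoni} and \cite{stoll}, consider $b_n=\prod_{d\mid n}c_d^{\mu(n/d)}$. If $c_t$ is the first term with $t\ge1$ divisible by $\p$, then Proposition \ref{prop:rigid} gives
$$
v_\p(b_n)=v_\p(c_t)\sum_{t\mid d\mid n}\mu(n/d),
$$
which is $v_\p(c_n)$ if $t=n$ and $0$ otherwise. So for exceptional $n$, the set of $d\mid n$ with $\mu(n/d)\ne0$ lies in $V$. These sets have distinct largest elements, and hence are linearly independent. There are therefore fewer than $k_D$ exceptional $n$.

Suppose that $n\ge2$ is not exceptional, and let $\p\nmid2c_1\cdots c_{n-1}$ have $v_\p(c_n)$ odd. The finite critical values of $\phi^{n-1}$ modulo $\p$ are $c_1,\dots,c_{n-1}$, so $\phi^{n-1}$ has distinct roots modulo $\p$. Thus $\p$ is unramified in $K_{n-1}$, and $c_n$ is not a square in $K_{n-1}$. Proposition \ref{prop:max}(2) gives $[K_n:K_{n-1}]=2^{2^{n-1}}$. The same equality holds for $n=1$ because $\phi$ is irreducible.
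\end{proof}

\begin{remark}
Proposition \ref{prop:criterion} cannot give density one in a fixed field. Suppose that $8\mid c$, that $N_{K/\Q}(c)>0$, and that $c$ has no real conjugate in $[-2,0]$. Then $(c_k+c_{k+s})/c_{\gcd(k,s)}$ is $2$-adically congruent to $2$ modulo $8$, and $\epsilon(k,s)=1$ for all $k\ge2$ and all $s$.
\end{remark}

\makeatletter
\protected@write\@auxout{}{\string\newlabel{intro: fixed alias}{{1.2}{2}}}
\makeatother

\end{document}
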